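\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\chic}{\chi_p}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bSel}{\overline{\operatorname{Sel}}}
\newcommand{\Hgx}{H^{\mathrm{exc}}_{\mathrm{glob}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
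\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title{On the symmetric sixth power $L$-invariant\\ and the multiplication of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Harron's formula for Greenberg's $L$-invariant of the symmetric sixth power of an ordinary non-CM newform, under the original hypotheses. The required Galois cocycle is written down as a sum of four products of binary cubics, and the $L$-invariant is read off from its middle coefficient. No Clebsch--Gordan computation is needed.
\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

A $p$-adic $L$-function can vanish at a point of interpolation where the complex $L$-function does not. Mazur, Tate, and Teitelbaum \cite{MTT86} predicted that, for an elliptic curve, the missing value reappears in the derivative, multiplied by a constant which they called the $L$-invariant. One step in the proof of this by Greenberg and Stevens \cite{GS93} expresses the constant as the derivative of a Frobenius eigenvalue in a Hida family. Greenberg \cite{G94} later defined an $L$-invariant for ordinary Galois representations by means of Galois cohomology, and one can ask for a similar expression for it. This note concerns $\Sym^6\!\rho_f$, where $f$ is an ordinary newform of level prime to $p$.

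We recall what is known. The symmetric square is due to Hida \cite{Hi04}, who also studied higher powers through deformations of $\Sym^m\!\rho_f$ in \cite{Hi07}. Harron \cite{Ha12} obtained the formula for the sixth power by deforming $\Sym^3\!\rho_f$ in a Hida family on $\GSp(4)_{/\QQ}$. His proof decomposes $\End(\Sym^3)$ into irreducible summands, finds an adapted basis with raising and lowering operators, and computes the cocycle of the deformation in that basis. It appeals to arguments of \cite{Hi07} at the primes other than $p$, and it concludes with a linear system that also involves the Hida family of $f$. Harron and Jorza \cite{HJ17} extended the formula to Hilbert modular forms of finite slope and to higher powers. They obtain the necessary projections from inverse Clebsch--Gordan coefficients, which they evaluate in an appendix. Zhang \cite{Z18} compared their formulas with invariants arising from Selmer groups over the cyclotomic tower. For recent results in the Steinberg case, see \cite{BGW26}.

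Here we prove Harron's formula (theorem \ref{thm:A}) without decomposing $\End(\Sym^3)$. Any equivariant map from it to the sixth power carries cocycles to cocycles, and multiplication of polynomials provides one. If $A$ is an endomorphism of the space of cubic forms in $X,Y$, put
\begin{equation}\label{eq:intro}
\pi(A)=Y^3A(X^3)-3XY^2A(X^2Y)+3X^2YA(XY^2)-X^3A(Y^3).\tag{$*$}
\end{equation}
This map is equivariant because it is built from $(X\otimes Y-Y\otimes X)^3$. If $A$ is upper triangular with diagonal $d_0,\dots,d_3$, then visibly $\pi(A)$ is divisible by $X^3$ and its coefficient of $X^3Y^3$ is $d_0-3d_1+3d_2-d_3$. Taking $A$ to be the logarithmic derivative of the family in one weight variable gives the formula. Away from $p$ we need to know nothing about the family, since every class is unramified there. Harron's comparison with the symmetric square (theorem \ref{thm:B}) follows in a few more lines.

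The theorems, and the idea of differentiating the family on $\GSp(4)$, are Harron's, following Greenberg--Stevens and Hida. The coefficients $(-1)^i\binom mi$ appear in \cite{HJ17}. Products of forms and powers of $X\otimes Y-Y\otimes X$ are basic tools of classical invariant theory (see \cite{Ol99}), and it is standard that purity controls local cohomology away from $p$ (compare \cite[\S1]{NT23}). Our contribution is to use these in place of the computations in the earlier proofs. Besides Greenberg's definition and the family in terms of which the theorem is stated, we quote only the local structure of $\rho_f$. We do not consider the non-vanishing of the $L$-invariant or its relation to a $p$-adic $L$-function.

\section*{Notation and conventions}\addcontentsline{toc}{section}{Notation and conventions}

Our normalizations agree with those of \cite{Ha12}. Let $p\geq3$ be a prime, and fix an isomorphism $\ol{\QQ}_p\cong\CC$. Write $I_\ell\subseteq G_\ell\subseteq G_\QQ$ for inertia and decomposition groups at a prime $\ell$, and $\chic$ for the $p$-adic cyclotomic character. Frobenius elements are arithmetic. Coefficients lie in a sufficiently large finite extension $K$ of $\Qp$, and all cocycles are continuous. By local class field theory, $H^1(\Qp,K)=\Hom(G_p,K)$ has a basis consisting of $\log_p\chic$ and the unramified homomorphism $\ord_p\colon\Frob_p\mapsto1$.

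Throughout, $f$ is a $p$-ordinary, non-CM, normalized holomorphic cuspidal newform of even weight $k\geq4$, level prime to $p$, and trivial character. Its Galois representation $\rho_f\colon G_\QQ\to\GL(U)$ is normalized by $\det\rho_f=\chic^{k-1}$. Let $\alpha_p$ be the unit root of $x^2-a_p(f)x+p^{k-1}$, and let $\delta$ be the unramified character with $\delta(\Frob_p)=\alpha_p$. By \cite[Theorem 2.1.4]{W88}, $U$ has a basis $X,Y$ in which
\[
\rho_f|_{G_p}=\begin{pmatrix}\chic^{k-1}\delta^{-1}&*\\0&\delta\end{pmatrix}.
\]
We view $S_n=\Sym^nU$ as the space of forms of degree $n$ in $K[X,Y]$. Matrices on $S_n$ refer to the ordered basis $X^n,X^{n-1}Y,\dots,Y^n$.

\section{Greenberg's theory for symmetric powers}

In this section, $m$ is an odd positive integer and $\rho_{2m}=(\Sym^{2m}\!\rho_f)(m(1-k))$ is the representation on
\[
V=S_{2m}\otimes{\det}^{-m}.
\]
Theorem \ref{thm:A} uses only $m=3$.

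\subsection{The exceptional subquotient}

The subspaces $X^iS_{2m-i}$ form a $G_p$-stable flag in $V$. On the graded piece spanned by $X^iY^{2m-i}$, the group $G_p$ acts by $(\chic^{k-1}\delta^{-2})^{i-m}$. This character is trivial only for $i=m$, and it never equals $\chic$. In Greenberg's notation, therefore,
\[
F^{00}V=X^mS_m,\qquad F^{11}V=F^1V=X^{m+1}S_{m-1}.
\]
The exceptional subquotient $W=F^{00}V/F^{11}V$ is the trivial representation, and we identify it with $K$ by taking the coefficient of $X^mY^m$. Since $(V/F^{00}V)^{G_p}=0$, we may regard $H^1(\Qp,F^{00}V)$ as a subspace of $H^1(\Qp,V)$.

\subsection{The \texorpdfstring{$L$}{L}-invariant}

We recall the definition from \cite{G94}, in the coordinates of \cite[\S1.2]{Ha12}. Let $\Hgx$ be the space of classes $c\in H^1(\QQ,V)$ that are unramified at every $\ell\neq p$ and whose restriction to $G_p$ lies in $H^1(\Qp,F^{00}V)$. Such a class has an image
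\[
\ol{c}=x\log_p\chic+y\ord_p\in H^1(\Qp,W).
\]
The \emph{balanced Selmer group} $\bSel_\QQ(V)$ is the subspace of $\Hgx$ on which $\ol{c}$ is unramified, that is, on which $x=0$. The $L$-invariant is defined under the hypothesis
\begin{itemize}
\item[(Z)] $\bSel_\QQ(V)=0$.
\end{itemize}
This says that $c\mapsto x$ is injective. Hence any class with $x\neq0$ spans $\Hgx$. Greenberg shows that such a class exists; in the cases we need, we will exhibit one.

\begin{definition}\label{def:L}
Assume (Z). Then $\LL(V)=y/x$ for any class in $\Hgx$ with $x\neq0$. The $L$-invariant of the Tate dual of $V$ is defined to be $\LL(V)$ as well.
\end{definition}

\subsection{Two lemmas on symmetric powers}

The first lemma supplies classes with the right behaviour at $p$. For $A\in\End(S_m)$, put
\[
\pi(A)=\sum_{i=0}^m(-1)^i\binom mi X^iY^{m-i}\cdot A(X^{m-i}Y^i)\in S_{2m}.
\]
For $m=3$, this is \eqref{eq:intro}.

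\begin{lemma}\label{lem:pi}
The linear map $\pi\colon\End(S_m)\to V$ is $\GL(U)$-equivariant. If $A$ is upper triangular with diagonal entries $d_0,\dots,d_m$, then $\pi(A)\in F^{00}V$, and its image in $W$ is $\sum_i(-1)^i\binom mi d_i$.
\end{lemma}

\begin{proof}
Let $\omega=X\otimes Y-Y\otimes X$ in the ring $K[X,Y]\otimes K[X,Y]$, and let $\mult$ be the multiplication map from this ring to $K[X,Y]$. By the binomial theorem, $\pi(A)=\mult\big((A\otimes1)\omega^m\big)$. For $g\in\GL(U)$, we have $(g\otimes g)\omega=\det(g)\,\omega$, so
\[
\pi(gAg^{-1})=\mult\big((g\otimes g)(A\otimes1)(g\otimes g)^{-1}\omega^m\big)=\det(g)^{-m}\,g\,\pi(A).
\]
If $A$ is upper triangular, then $A(X^{m-i}Y^i)\equiv d_iX^{m-i}Y^i$ modulo $X^{m-i+1}$. Multiplying by $X^iY^{m-i}$ gives $d_iX^mY^m$ modulo $X^{m+1}$. Now sum over $i$.
\end{proof}

The second lemma disposes of the other primes. It uses the purity of $\rho_f$ at each $\ell\neq p$, which is due to Deligne and Carayol (\cite{D74}, \cite{Ca86}; see also \cite{Bl06}, \cite{Sa09}). Explicitly, there is a finite extension $L/\QQ_\ell$, with inertia group $I$, such that one of the following holds:
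\begin{itemize}
\item[(i)] $\rho_f(I)=1$, and the eigenvalues $\beta,\gamma$ of Frobenius on $U$ have the same complex absolute value;
\item[(ii)] in some basis $X',Y'$ of $U$, we have $\rho_f|_{G_L}=\psi\otimes\left(\begin{smallmatrix}\chic&t\\0&1\end{smallmatrix}\right)$, with $\psi$ an unramified character and $t|_I\neq0$.
\end{itemize}

\begin{lemma}\label{lem:ell}
For $\ell\neq p$, every class in $H^1(\QQ_\ell,V)$ is unramified.
\end{lemma}

\begin{proof}
Since $I$ has finite index in $I_\ell$, it suffices to show that the class vanishes on $I$. Its restriction to $I$ is fixed by the Frobenius of $L$. The group $I$ acts on $V$ through its quotient $\Zp(1)$, and the kernel of $I\to\Zp(1)$ has order prime to $p$. So $H^1(I,V)=V_I(-1)$, where $V_I$ denotes the coinvariants. It is thus enough to see that the cardinality $q$ of the residue field of $L$ is not an eigenvalue of Frobenius on $V_I$.

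In case (i), the eigenvalues are powers of $\beta/\gamma$, so they have absolute value $1$. In case (ii), an element $\sigma\in I$ fixes $X'$ and sends $Y'$ to $Y'+t(\sigma)X'$. When $t(\sigma)\neq0$, the image of $\sigma-1$ on $V$ is therefore $X'S_{2m-1}$. So $V_I$ is the line spanned by $Y'^{\,2m}$, on which Frobenius acts by $q^{-m}$.
\end{proof}

\section{The Hida family on \texorpdfstring{$\GSp(4)_{/\QQ}$}{GSp(4)/Q}}

This section defines the quantities that appear in the formula. By Ramakrishnan--Shahidi \cite[Theorem A$'$]{RS07}, there is a cuspidal automorphic representation $\Pi$ of $\GSp(4)_{/\QQ}$, holomorphic at infinity and of cohomological weight $(a,b)=(2k-4,k-2)$, whose spin Galois representation is $\rho_3=\Sym^3\!\rho_f$. Harron's hypotheses on it are:
\begin{itemize}
\item[(\'Et)] at the point given by $\Pi$, the ordinary $p$-adic Hecke algebra of $\GSp(4)_{/\QQ}$ is \'etale over the Iwasawa algebra of weights;
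\item[(RAI)] the reduction of $\rho_3$ is absolutely irreducible.
\end{itemize}
Under these, the Hida theory of Tilouine and Urban (\cite[Theorem 7.1]{TU99}, \cite[\S3]{U01}, \cite{U05}) provides the following family, which we normalize as in \cite[\S2.3]{Ha12}. Let $\mathcal{A}$ be the ring of analytic functions of $(s_1,s_2)$ on a small closed polydisc around $(a,b)$. There is a continuous representation $\wt{\rho}_3\colon G_\QQ\to\GL_4(\mathcal{A})$ whose value at $(a,b)$ is isomorphic to $\rho_3$, and whose restriction to $G_p$ is upper triangular with diagonal
\begin{equation}\label{eq:diag}
\big(\theta_1\theta_2\mu_1,\ \ \theta_2\mu_2,\ \ \theta_1\mu_2^{-1},\ \ \mu_1^{-1}\big).
\end{equation}
Here $\theta_1=\chic^{s_2+1}$ and $\theta_2=\chic^{s_1+2}$, where $\chic^{n+s}$ means $\chic^n\exp(s\log_p\chic)$ for $s$ small. The characters $\mu_1,\mu_2$ are unramified, with values $\delta^{-3},\delta^{-1}$ at $(a,b)$. Writing $\partial_j$ for $\partial/\partial s_j$ evaluated at $(a,b)$, set
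\[
\alpha_p^{(i,j)}=\partial_j\big(\mu_i(\Frob_p)\big).
\]
Hypotheses (\'Et) and (RAI) serve only to produce this family.

We may assume that $\wt{\rho}_3(a,b)$ \emph{equals} $\rho_3$ in the monomial basis of $S_3$. Indeed, the monomial flag and the flag coming from \eqref{eq:diag} have the same four distinct characters in the same order. A step of one flag thus has no constituent in common with the quotient by the corresponding step of the other, so the flags coincide. Conjugating $\wt{\rho}_3$ by a constant upper triangular matrix then matches the bases and leaves \eqref{eq:diag} unchanged.

\section{Computing the \texorpdfstring{$L$}{L}-invariant}

\subsection{The cocycle}

For $g\in G_\QQ$, put
\[
A_g=\big(\partial_1\wt{\rho}_3(g)\big)\,\rho_3(g)^{-1}\in\End(S_3).
\]
The product rule gives $A_{gh}=A_g+\rho_3(g)A_h\rho_3(g)^{-1}$, so $g\mapsto A_g$ is a cocycle.

For $g\in G_p$, the matrix $A_g$ is upper triangular, and its diagonal entries are the logarithmic derivatives of the characters \eqref{eq:diag}. The logarithmic derivatives of $\theta_1$ and $\theta_2$ with respect to $s_1$ are $0$ and $\log_p\chic$. That of $\mu_i$ is an unramified homomorphism, so it equals $\lambda_i\ord_p$. Evaluating at $\Frob_p$ gives
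\[
\lambda_1=\alpha_p^3\alpha_p^{(1,1)},\qquad\lambda_2=\alpha_p\alpha_p^{(2,1)}.
\]
As functions on $G_p$, the diagonal entries of $A_g$ are therefore
\begin{equation}\label{eq:d}
d_0=\log_p\chic+\lambda_1\ord_p,\quad d_1=\log_p\chic+\lambda_2\ord_p,\quad d_2=-\lambda_2\ord_p,\quad d_3=-\lambda_1\ord_p.
\end{equation}

\subsection{The formula}

\begin{theoremA}[Harron]\label{thm:A}
Let $p\geq3$, and let $f$ be a $p$-ordinary, non-CM, normalized holomorphic cuspidal newform of even weight $k\geq4$, level prime to $p$, and trivial character. Assume \textup{(\'Et)} and \textup{(RAI)}, and assume \textup{(Z)} for $\rho_6=(\Sym^6\!\rho_f)(3(1-k))$. If $\rho$ is $\rho_6$ or its Tate dual, then
\[
\LL(\rho)=-\alpha_p^3\alpha_p^{(1,1)}+3\alpha_p\alpha_p^{(2,1)}.
\]
\end{theoremA}

\begin{proof}
By lemma \ref{lem:pi}, $c(g)=\pi(A_g)$ is a cocycle with values in $\rho_6$, and $c(G_p)\subseteq F^{00}\rho_6$. By lemma \ref{lem:ell}, its class is unramified away from $p$. So the class lies in $\Hgx$. Lemma \ref{lem:pi} and \eqref{eq:d} give
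\[
\ol{c}=d_0-3d_1+3d_2-d_3=-2\log_p\chic+(2\lambda_1-6\lambda_2)\ord_p.
\]
The coefficient of $\log_p\chic$ is non-zero, so $\LL(\rho)=-\lambda_1+3\lambda_2$ by definition \ref{def:L}.
\end{proof}

\begin{remark}
With $\partial_2$ in place of $\partial_1$, the same computation yields Harron's second expression $\LL(\rho_6)=\frac12\alpha_p^3\alpha_p^{(1,2)}-\frac32\alpha_p\alpha_p^{(2,2)}$.
\end{remark}

\subsection{Comparison with the symmetric square}

The same cocycle gives the other theorem of \cite{Ha12}.

\begin{theoremA}[Harron]\label{thm:B}
Under the hypotheses of theorem \ref{thm:A}, suppose also that $\bSel_\QQ(\rho_2)=0$. Then
\[
\LL(\rho_6)=-10\alpha_p^3\alpha_p^{(1,1)}+6\LL(\rho_2).
\]
\end{theoremA}

\begin{proof}
Each $\xi\in\End(U)$ acts on $S_3$ by a derivation $D_\xi$. Define an equivariant map $T\colon\End(S_3)\to\End(U)$ by requiring $\tr(T(A)\xi)=\tr(AD_\xi)$ for all $\xi$. Let $g\in G_p$. Taking $\xi=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ shows that $T(A_g)$ is upper triangular. Taking $\xi=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ shows that its first diagonal entry minus its second is the value at $g$ of
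\[
3d_0+d_1-d_2-3d_3=4\log_p\chic+(6\lambda_1+2\lambda_2)\ord_p.
\]
By lemmas \ref{lem:pi} and \ref{lem:ell} with $m=1$, the cocycle $g\mapsto\pi(T(A_g))$ defines a class in the space $\Hgx$ of $\rho_2$, with this homomorphism as its image in $H^1(\Qp,W)$. Hence $2\LL(\rho_2)=3\lambda_1+\lambda_2$, and so $\LL(\rho_6)=-\lambda_1+3\lambda_2=-10\lambda_1+6\LL(\rho_2)$.
\end{proof}

\end{document}
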